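\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\unc}{\operatorname{unc}}
\newcommand{\Var}{\operatorname{Var}}

\title{On the placement of many obstacles so as to optimize\\ the fundamental eigenvalue and the averaged heat content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equal balls in $\R^n$ ($n\ge2$) are centred at the points of a periodic planar set of given density. We prove that the triangular lattice is the only arrangement that maximizes the lowest Dirichlet eigenvalue of a layer perforated by the balls, and the only one that minimizes any Laplace transform of its heat content. The balls need not be small and may overlap. The same holds for every fractional Laplacian in the plane. In particular, absorbing discs on a reflecting wall capture fastest when they form a triangular lattice. All these results come from one inequality for Schr\"odinger operators with transverse variables.

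\medskip\noindent
{\bf Keywords:} Obstacle placement, Dirichlet eigenvalue, heat content, triangular lattice, fractional Laplacian, dissymmetrization

\medskip\noindent
{\bf Mathematics Subject Classifications (2020):} Primary 35P15; Secondary 35K08, 49Q10, 52C15
\end{abstract}

\section{Introduction}

Let $\Lambda\subset\R^2$ be the triangular lattice generated by $(2\sqrt3,0)$ and $(\sqrt3,3)$. Its cell has area $6\sqrt3$, its packing radius is $\sqrt3$, and its covering radius is $2$. A \emph{configuration} is a set $X\subset\R^2$ consisting of $N$ distinct cosets of a lattice $\Gamma$ such that $\T_X:=\R^2/\Gamma$ has area $6\sqrt3N$. Both $N$ and $\Gamma$ may vary, so $X$ is an arbitrary periodic set with the density of $\Lambda$. We write $d_X(x)$ for the distance from $x$ to $X$.

Fix $n\ge2$, a radius $0<r<2$, and a bounded connected Lipschitz open set $\Theta\subset\R^{n-2}$ containing the origin. Put
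\[
\Omega_X=\{(x,z)\in\T_X\times\Theta:\ d_X(x)^2+|z|^2>r^2\}.
\]
For $n=2$ the variable $z$ is absent and $\Omega_X$ is a perforated membrane. Here $r<2$ says exactly that $\Omega_\Lambda$ is non-empty. For $n=3$ it is a slab containing one layer of balls. Let $\mathcal A_X$ be the non-negative Dirichlet Laplacian on $\Omega_X$ and $\lambda_1(X)$ its lowest eigenvalue. The heat content per obstacle and its Laplace transform are
\[
H_X(t)=\frac1N\int_{\Omega_X}e^{-t\mathcal A_X}1,\qquad
\widehat H_X(\mu)=\int_0^\infty e^{\mu t}H_X(t)\,dt=\frac1N\int_{\Omega_X}(\mathcal A_X-\mu)^{-1}1,
\]
where $-\infty<\mu<\lambda_1(X)$. For $\mu<0$, the number $|\mu|\widehat H_X(\mu)$ is the mean heat content at an exponential time of mean $1/|\mu|$.

Our starting point is Li's theorem \cite{Li} that a single ball inside a larger ball absorbs heat best in the concentric position. We ask where many obstacles should go. The following is known.
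\begin{itemize}
\item (K1) For one ball inside a ball, the concentric position maximizes the lowest eigenvalue \cite{HKK,Hersch,Kesavan} and minimizes the heat trace \cite{EH} and the heat content \cite{Li}.
\item (K2) For congruent obstacles whose only freedom is a rotation about a common centre, Dubinin's dissymmetrization shows that equal spacing is extremal for capacities and related quantities \cite{Dubinin}.
\item (K3) By Fejes T\'oth's moment theorem \cite{FT}, $\Lambda$ minimizes the mean of every non-decreasing function of $d_X$, and hence minimizes $H_X(0)$.
\item (K4) For $n=2$ and $r\to0$, asymptotic expansions lead to a logarithmic pair energy \cite{KTW}, which selects $\Lambda$ among lattices \cite{PIW,SS}. The conjecture of Sandier and Serfaty \cite{SS} that $\Lambda$ minimizes this energy among all configurations was recently proved in \cite{OA1}, by a Voronoi cell comparison with interval arithmetic. Universal optimality of $\Lambda$ for pair energies was proved in \cite{OA2}.
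\item (K5) For torsional rigidity, the limiting density of optimally placed balls is studied in \cite{BSV}. Honeycomb patterns are obtained in \cite{BBV} under a constraint on the inradius in place of the density.
\end{itemize}
For a fixed positive radius, neither $\lambda_1(X)$ nor $\widehat H_X(\mu)$ is a pair energy, and the solution for $\Lambda$ is not explicit. Our main results are the following two theorems.

\begin{thm}\label{thm11}
Let $n\ge2$ and $0<r<2$. If the configuration $X$ is not congruent to $\Lambda$, then
\[
\lambda_1(X)<\lambda_1(\Lambda),\qquad\text{and}\qquad
\widehat H_X(\mu)>\widehat H_\Lambda(\mu)\quad\text{for all }\mu<\lambda_1(X).
\]
\end{thm}

\begin{thm}\label{thm12}
Let $n=2$, $0<r<2$ and $0<\alpha<1$. Theorem \ref{thm11} remains true if $\mathcal A_X$ is the Dirichlet fractional Laplacian, defined by closing the form $\int_{\T_X}u\,(-\Delta)^\alpha u$ on $C_c^\infty(\Omega_X)$.
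\end{thm}

Periodicity is not essential for the membrane.

\begin{cor}\label{cor13}
Let $n=2$ and $0<r<2$. Let $X\subset\R^2$ be locally finite, and suppose that $\limsup_j\#(X\cap Q_j)/|Q_j|\le1/(6\sqrt3)$ for some squares $Q_j$ with $|Q_j|\to\infty$. Then the bottom of the spectrum of the Dirichlet Laplacian on $\{x\in\R^2:d_X(x)>r\}$ is at most $\lambda_1(\Lambda)$.
\end{cor}

Next consider the flat version of the receptor problem of Berg and Purcell \cite{BP}; see \cite{BLS} for computations with periodic patterns. Let $u$ be the periodic harmonic function of locally finite energy in $\R^2\times(0,\infty)$ that vanishes on the discs $\{d_X\le r\}\times\{0\}$, satisfies the Neumann condition on the rest of the wall, and equals $z+\ell(X)+o(1)$ as $z\to\infty$. The trapping rate of the wall is $1/\ell(X)$.

\begin{cor}\label{cor14}
For every $0<r<2$, the trapping rate is maximal exactly when $X$ is congruent to $\Lambda$.
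\end{cor}

We do not prove $H_X(t)\ge H_\Lambda(t)$ at each fixed time. Our method is variational and leaves that question open, although Theorem \ref{thm11} gives the inequality for each $X$ once $t$ is large.

The proof builds a test function for $X$ out of rigid pieces of the solution for $\Lambda$. The rearrangement of sectors is borrowed from Dubinin \cite{Dubinin}, and the bookkeeping by areas, angles and Euler's formula from Fejes T\'oth \cite{FT}. In our setting the pieces do not fit together, so some parts must be cut away and some gaps filled. Section 2 estimates the energy of these parts by the maximum principle, Picone's inequality and the conservation law attached to rotations. Section 3 reduces their total to an elementary inequality for circular arcs. Section 4 contains the general inequality, Theorem \ref{thm41}, and derives the results above from it. No computer assistance is used.

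\section{Estimates on the fundamental triangle}

The transverse variable $z$ will range over a space $Z$ of one of two kinds:
\begin{itemize}
\item a flat torus with Lebesgue measure, and $\q(f,g)=\int_Z\nabla f\cdot\nabla g$;
\item a finite connected graph (possibly one point) with positive vertex masses and positive edge weights $\kappa_{zz'}$, and $\q(f,g)=\sum_{\text{edges}}\kappa_{zz'}(f(z)-f(z'))(g(z)-g(z'))$.
\end{itemize}
The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(Z)$. We write $\q(f)=\q(f,f)$ and $\q(f,g)=\langle Lf,g\rangle$. In both cases
\begin{equation}\label{markov}
\q(f,\min\{f,0\})\ge\q(\min\{f,0\}),\qquad \q(g,f^2/g)\le\q(f)\quad(g>0).
\end{equation}
The second is Picone's inequality. The difference of its two sides is $\int g^2|\nabla(f/g)|^2$ or $\sum\kappa_{zz'}g(z)g(z')\big(\frac fg(z)-\frac fg(z')\big)^2$.

Let $a\ge0$ be a smooth function on $Z$, not identically zero. Let $V(\rho,z)$ be smooth on $[0,\infty)\times Z$ and \emph{non-increasing in $\rho$}. It may change sign. Then
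\[
F(\rho,f)=2\langle a,f\rangle-\langle V(\rho,\cdot)f,f\rangle-\q(f)
\]
is non-decreasing in $\rho$. For $u\in H^1(\T_X\times Z)$ we write $u(x)=u(x,\cdot)$ and set
\begin{equation}\label{energy}
e_X[u](x)=F(d_X(x),u(x))-\|\nabla_xu(x)\|^2,\qquad
\mathcal E(X)=\frac1N\sup_u\int_{\T_X}e_X[u]\,dx.
\end{equation}
We assume that the operator $\mathcal L=-\Delta_x+L+V(d_\Lambda(x),z)$ on $\T_\Lambda\times Z$ is positive definite. The supremum for $\Lambda$ is then attained at $U=\mathcal L^{-1}a$. The potential is Lipschitz, so $U\in C^2\cap H^3$. Moreover $U>0$ by the maximum principle, and $U$ has all the symmetries of $\Lambda$.

Let $T$ be the closed triangle with vertices
\[
O=(0,0),\qquad M=(\sqrt3,0),\qquad C=(\sqrt3,1).
\]
The reflections in its sides generate the symmetry group of $\Lambda$, and $\T_\Lambda$ consists of twelve copies of $T$. Hence the normal derivative of $U$ vanishes on $\partial T$. Extending functions by reflection, we also see that the quadratic form of $\mathcal L$ is positive definite on $H^1(T\times Z)$.

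\begin{center}
\begin{tikzpicture}[scale=2.6]
\fill[gray!25] (0,0)--(1.602,0.925)--(1.819,0.387)--cycle;
\draw[thick] (0,0) node[left]{$O$}--(1.732,0) node[below right]{$M$}--(1.732,1) node[above right]{$C$}--cycle;
\draw (0,0)--(1.819,0.387)--(1.602,0.925) node[above left]{$C_i$};
\draw[dashed] (0,0) arc (210:390:1);
\node at (1.96,0.38) {$B$};
\node at (1.25,0.48) {$\tau_i$};
\end{tikzpicture}
\end{center}

We use the standard polar coordinates $(\rho,\theta)$ at $O$. We also use polar coordinates $(s,\varphi)$ at $C$, with $\varphi=0$ on $CO$ and $\varphi=\pi/3$ on $CM$. Let $D_\sigma=\{s<\sigma\}$. For $0\le s\le1$ put $M_s=(\sqrt3,1-s)$ and $\rho_s=|M_s|$.

\begin{lem}\label{lem21}
On $T\times Z$, the derivatives $U_{x_1}$, $U_{x_2}$, $U_\theta$ and $U_\varphi$ are non-negative.
\end{lem}

\begin{proof}
The first step adapts the vector field approach of Rohleder \cite{Rohleder} to the lip domains of Atar and Burdzy \cite{AB}. In $T\times Z$ we have $\mathcal LU_{x_i}=-V_\rho Ux_i/\rho\ge0$. Multiply by $\xi_i=\min\{U_{x_i},0\}$, sum over $i=1,2$ and integrate by parts. The boundary integrand is $\xi\cdot\partial_{\mathbf n}\nabla_xU$.

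Each side of $T$ has a unit tangent $\mathbf t$ with non-negative coordinates, and on that side $\nabla_xU$ is a multiple of $\mathbf t$. So $\xi$ is also a multiple of $\mathbf t$, and the boundary integrand is a multiple of $\partial_{\mathbf t}\partial_{\mathbf n}U=0$. By (\ref{markov}), the values of the form of $\mathcal L$ at $\xi_1$ and $\xi_2$ have a non-positive sum. Thus $\xi=0$.

Next, $U_\theta=x_1U_{x_2}-x_2U_{x_1}$ and $U_\varphi=(1-x_2)U_{x_1}-(\sqrt3-x_1)U_{x_2}$ satisfy
\[
\mathcal LU_\theta=0,\qquad \mathcal LU_\varphi=-V_\rho U\,(x_1-\sqrt3x_2)/\rho\ge0.
\]
The function $U_\theta$ vanishes on $OM\cup OC$ and equals $\sqrt3U_{x_2}\ge0$ on $MC$. The function $U_\varphi$ vanishes on $OC\cup MC$ and equals $U_{x_1}\ge0$ on $OM$. Testing with their negative parts completes the proof.
\end{proof}

Define
\begin{equation}\label{constants}
c_2=\int_0^1e_\Lambda[U](M_s)\,ds,\quad \psi=e_\Lambda[U]-c_2,\quad
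c_1=\int_0^2\psi(\rho,\tfrac\pi6)\rho\,d\rho,\quad c_0=\int_T\psi-\tfrac\pi6c_1.
\end{equation}
Then
\begin{equation}\label{hex}
\mathcal E(\Lambda)=12c_0+2\pi c_1+6\sqrt3\,c_2.
\end{equation}
Put $w(s)=U(M_s)$ and $\psi_1(s)=\psi(M_s)=F(\rho_s,w)-\|w'\|^2-c_2$. Put also
\[
\mathcal R(s)=a-Lw-V(\rho_s,\cdot)w=-\Delta_xU(M_s).
\]
Since $U_\varphi$ is non-negative in $T$ and zero on $CM$, we have $U_{\varphi\varphi}\le0$ on $CM$. Together with Lemma \ref{lem21} and the Neumann condition, this gives
\begin{equation}\label{sub}
\mathcal R+w''+w'/s\ge0,\qquad w'\le0,\qquad w'(0)=w'(1)=0.
\end{equation}

\begin{lem}\label{lem22}
There is a continuous function $\nu\ge0$ on $[0,1]$ such that
\begin{equation}\label{rep}
\psi_1(s)=\int_s^1\nu(\sigma)\,d\sigma-s\nu(s).
\end{equation}
Moreover $\psi(C)\ge\|U(C)-U(M)\|^2$.
\end{lem}

\begin{proof}
Let $\nu=-\frac{d}{ds}\big(\frac1s\int_0^s\psi_1\big)$. As $\psi_1$ is $C^1$ with integral zero, $\nu$ is continuous and (\ref{rep}) holds. Since $\rho_s$ decreases, $\psi_1'\le2\langle\mathcal R-w'',w'\rangle$. Using $(s^2\nu)'=-s\psi_1'$ and (\ref{sub}), we get
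\[
\big(s^2\nu-2s\|w'\|^2\big)'\ge-2s\langle\mathcal R+w''+w'/s,\,w'\rangle\ge0.
\]
Hence $\nu\ge2\|w'\|^2/s$, and $\psi(C)=\int_0^1\nu\ge\int_0^1\|w'\|^2\ge\|w(0)-w(1)\|^2$.
\end{proof}

For a polygon $S$ define the additive quantity
\[
\eta_\sigma(S)=|S\cap D_\sigma|-\sigma\cdot\operatorname{length}(S\cap\partial D_\sigma).
\]
By (\ref{rep}) and Fubini's theorem,
\begin{equation}\label{layer}
\int_{S\cap D_1}\psi_1(|x-C|)\,dx=\int_0^1\eta_\sigma(S)\nu(\sigma)\,d\sigma.
\end{equation}

\begin{lem}\label{lem23}
One has $\psi\le0$ on $T\setminus D_1$, and in particular on $OM$. For any convex polygon $S$ with $C\in S\subset T$, one has
\[
\int_S\psi\le\int_0^1\eta_\sigma(S)\nu(\sigma)\,d\sigma.
\]
\end{lem}

\begin{proof}
Let $f(s,z)$ be $C^1$ with $0\le f\le w$, and put $\zeta=(w^2-f^2)/w\ge0$. We have
\[
2(w-f)-\zeta=(w-f)^2/w,\qquad f'^2-w'^2+w'\zeta'=(f'-fw'/w)^2.
\]
With (\ref{markov}), these identities give
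\begin{equation}\label{picone}
\psi_1(s)-\big(F(\rho_s,f)-\|f'\|^2-c_2\big)\ge\langle\mathcal R,\zeta\rangle-\langle w',\zeta'\rangle.
\end{equation}

Let $x\in T\setminus D_1$. Increasing $\varphi$ moves $x$ within $T$ to a point of $OM$, and decreases neither $\rho$ nor $U$. Thus $|x|\le\sqrt3\le\rho_s$ and $U(x)\le U(M)\le w(s)$ for all $s\in[0,1]$. Take $f=U(x)$, independent of $s$, and integrate (\ref{picone}) over $[0,1]$. By (\ref{sub}),
\[
-\psi(x)\ge c_2-\int_0^1F(\rho_s,f)\,ds\ge\int_0^1\langle\mathcal R+w'',\zeta\rangle\,ds\ge0.
\]

Now consider a ray from $C$ that meets $S\cap D_1$ in a segment of length $l$, and let $f(s)$ be the restriction of $U$ to it. Increasing $\varphi$ to $\pi/3$ shows that $f\le w$ and $\rho\le\rho_s$ on this segment. So $\psi\le F(\rho_s,f)-\|f'\|^2-c_2$ there, and (\ref{picone}) and (\ref{sub}) yield
\[
\int_0^l(\psi_1-\psi)s\,ds\ge\int_0^l\langle s\mathcal R+(sw')',\zeta\rangle\,ds-l\langle w'(l),\zeta(l)\rangle\ge0.
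\]
Integrate in $\varphi$, and use (\ref{layer}) and the first assertion.
\end{proof}

For $0<\sigma<1$ and $0\le\rho\le2$, let
\[
m_\sigma(\rho)=\begin{cases}\sigma^2/2,&\rho\le\rho_\sigma,\\ (4-\rho^2)/2,&\rho>\rho_\sigma.\end{cases}
\]
Let $k(\rho)=-\int_\rho^{\sqrt3}\psi(y,0)y\,dy$ for $\rho\le\sqrt3$, and $k(\rho)=0$ for $\sqrt3\le\rho\le\infty$. By Lemma \ref{lem23}, $k$ is non-negative and non-increasing. Finally put
\[
m(\rho)=\int_0^1m_\sigma(\rho)\nu(\sigma)\,d\sigma-k(\rho).
\]

\begin{lem}\label{lem24}
For any point $(\rho,\theta)$ of $T$, one has
\[
\int_0^\rho\psi(y,\theta)y\,dy\le c_1-m(\rho),
\]
with equality if $\theta=0$. Moreover $c_0\le0$.
\end{lem}

\begin{proof}
Consider $\Phi(\rho,\theta)=\int_0^\rho\big(\psi+2y^{-2}\|U_\theta\|^2\big)(y,\theta)\,y\,dy$. The equation for $U$ gives $\partial_\theta F(\rho,U)=-2\langle\Delta_xU,U_\theta\rangle$, and therefore
\[
\rho\,\partial_\theta\big(\psi+2\rho^{-2}\|U_\theta\|^2\big)=-2\partial_\rho\big(\rho\langle U_\rho,U_\theta\rangle\big).
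\]
Hence $\Phi_\theta=-2\rho\langle U_\rho,U_\theta\rangle\le0$ by Lemma \ref{lem21}. So the integral in the lemma is at most $\Phi(p_\rho)$, where $p_\rho$ is the point of $OM\cup MC$ at distance $\rho$ from $O$. Equality holds if $\theta=0$.

We have
\[
d\Phi=\psi\rho\,d\rho+2\langle U_\theta,\ \rho^{-1}U_\theta\,d\rho-\rho U_\rho\,d\theta\rangle.
\]
The last term vanishes along $\partial T$, by the Neumann condition. Thus $\Phi(C)=c_1$, and
\[
c_1-\Phi(M_s)=\int_0^s\psi_1(y)(1-y)\,dy=\int_0^s\frac{\sigma^2}2\nu\,d\sigma+\Big(s-\frac{s^2}2\Big)\int_s^1\nu\,d\sigma=m(\rho_s).
\]
Continuing along $MO$, we obtain $c_1-\Phi(p_\rho)=m(\rho)$ for all $\rho\in[0,2]$. Lastly, $m\ge0$ on $[\sqrt3,2]$, so integration in $\theta$ gives $\int_T\psi\le\frac\pi6c_1$.
\end{proof}

\section{Voronoi cell comparison}

Let $\mathcal B=\{\rho\le2\cos(\frac\pi6-\theta),\ -\frac\pi3\le\theta\le\frac\pi6\}$ be the half-disc with diameter $OC$ that contains $T$; its arc is dashed in the figure. It consists of $T$ and two circular segments. Define a Lipschitz function on $\mathcal B\times Z$ by
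\[
\widetilde U(x)=\begin{cases}U(x),&x\in T,\\ U(|x|,0),&x_2<0,\\ w(|x-C|),&x_1>\sqrt3.\end{cases}
\]

In this section $\tau=OC_1C_2$ is a triangle with apex $O$, height $h>0$, base angles $\omega_1,\omega_2\in(0,\pi)$ and apex angle $2\beta=\pi-\omega_1-\omega_2$. We allow $\beta=0$, and we assume that
\[
R_i:=|OC_i|=h/\sin\omega_i\le2\qquad(i=1,2).
\]
Put
\[
\delta_i=\omega_i-\frac\pi3,\qquad \delta=\frac{\delta_1+\delta_2}2=\frac\pi6-\beta.
\]
The bisector $OB$ of the apex angle divides $\tau$ into the triangles $\tau_i=OC_iB$. Move each $\tau_i$ by an isometry fixing $O$, so that $C_i$ lies on $OC$ and $B$ lies on the ray $\theta=\delta$. The point $B$ has the same image in both placements. Since $|OB|=\frac{2R_1R_2}{R_1+R_2}\cos\beta\le2\cos\beta$, both halves now lie in $\mathcal B$. Pulling back $\widetilde U$ to each half defines a Lipschitz function $v_\tau$ on $\tau\times Z$. It equals $U(\rho,\frac\pi6)$ on the sides $OC_1$ and $OC_2$.

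From now on the $\tau_i$ are in these positions. The base of $\tau_i$ lies on the line $\rho\cos(\theta-\delta_i)=h$. We use the convention $\sec\theta=\infty$ when $|\theta|\ge\pi/2$, and set
\begin{gather*}
S_i=T\cap\{\rho\cos(\theta-\delta_i)\ge h\},\qquad A_i=\tau_i\cap\{x_1>\sqrt3\},\\
\ell_i(\theta)=\min\{h\sec(\theta-\delta_i),\ \sqrt3\sec\theta\}.
\end{gather*}
Thus $S_i$ is the part of $T$ cut off by the base line, and it contains $C$. The set $A_i$ is the part added beyond $MC$. Integrals $\int_0^\delta$ are oriented.

The next two lemmas are purely geometric. Fix $\sigma\in(0,1)$. For $0<\gamma\le\pi/3$, let $K(\gamma)\subset T$ be the triangle with side $CM_\sigma$, angle $\pi/3$ at $C$ and angle $\gamma$ at $M_\sigma$. For $\gamma>\pi/3$, let $K(\gamma)=K(\pi/3)$. These triangles increase with $\gamma$, and $|K(\gamma)|=\frac{\sigma^2}2g(\gamma)$, where
\[
g(\gamma)=\frac{\sqrt3}4+\frac34\tan\Big(\min\Big\{\gamma,\frac\pi3\Big\}-\frac\pi6\Big).
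\]
Set $g(\gamma)=\gamma$ for $\gamma\le0$. Then $g$ is $1$-Lipschitz and $g(\gamma)\le\gamma$.

\begin{lem}\label{lem31}
One has $\eta_\sigma(S_i)\le\frac{\sigma^2}2g(\delta_i)$. If $\delta_i>0$, then more precisely $\eta_\sigma(S_i)\le|S_i\cap K(\delta_i)|$.
\end{lem}

\begin{proof}
The set $S_i$ belongs to the increasing family
\[
S(p)=\{x\in T:(C-x)\cdot(\cos\delta_i,\sin\delta_i)\le p\},\qquad p\ge0.
\]
Let $p_0$ be the first value for which $S(p)$ meets the arc $T\cap\partial D_\sigma$. The sector $T\cap D_\sigma$ has diameter $\sigma$, so $|S(p)\cap D_\sigma|$ grows at rate at most $\sigma$. For $p\ge p_0$, the covered length of the arc grows at rate at least $1$ until the whole arc, and with it the whole sector, is covered. So $\eta_\sigma(S(p))$ is non-increasing for $p\ge p_0$.

If $\delta_i\le0$, then $p_0=0$ and $S(0)\cap D_\sigma$ is a sector of opening $|\delta_i|$. Hence $\eta_\sigma(S(0))=\frac{\sigma^2}2\delta_i$.

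If $\delta_i>0$, then $S(p_0)$ is a triangle inside $\overline{D_\sigma}$, with one vertex at $C$, one on $CO$, and one on $CM$ where its angle is $\delta_i$. Hence $S(p_0)\subset K(\delta_i)$. For every $p$ we have $\eta_\sigma(S(p))\le|S(\min\{p,p_0\})|\le|S(p)\cap K(\delta_i)|$.
\end{proof}

\begin{lem}\label{lem32}
For any $\sigma\in(0,1)$, one has
\[
I_\sigma:=\sum_{i=1}^2\Big(\int_0^\delta m_\sigma(\ell_i(\theta))\,d\theta+\eta_\sigma(A_i)-\eta_\sigma(S_i)\Big)\ge0.
\]
\end{lem}

\begin{proof}
Note that $m_\sigma(\rho)\ge\frac12\min\{\sigma^2,4-\rho^2\}$. We distinguish three cases.

\emph{Case 1}: $\delta\le0$. Points of $\mathcal B$ with $\theta\le0$ have $\rho\le\sqrt3$. So $A_i$ is empty, and $m_\sigma(\ell_i)=\sigma^2/2$ on $[\delta,0]$. Lemma \ref{lem31} gives $I_\sigma\ge\sigma^2\delta-\frac{\sigma^2}2(\delta_1+\delta_2)=0$.

\emph{Case 2}: $\delta>0$ and $B\in T$. Again $A_i$ is empty. With
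\[
Y=T\cap\{\theta\le\delta,\ \rho^2\ge4-\sigma^2\},
\]
we have
\[
\int_0^\delta m_\sigma(\ell_i)\,d\theta\ge\frac{\sigma^2}2\delta-\frac12\int_0^\delta(\ell_i^2-4+\sigma^2)_+\,d\theta=\frac{\sigma^2}2\delta-|Y\setminus S_i|.
\]
Since $3\tan^2\theta\le1$ on $[0,\delta]$,
\[
|Y|=\frac12\int_0^\delta(3\tan^2\theta-1+\sigma^2)_+\,d\theta\le\frac{\sigma^2}2\int_0^\delta3\tan^2\theta\,d\theta=\frac{3\sigma^2}2(\tan\delta-\delta).
\]

We claim that $Y\subset K(\delta)$. Write $M_\sigma=(\rho_\sigma,\theta_\sigma)$ in polar coordinates. A point of $Y$ has $\rho^2\ge4-\sigma^2\ge\rho_\sigma^2$ and $\rho\cos\theta\le\sqrt3=\rho_\sigma\cos\theta_\sigma$. Thus $\theta_\sigma\le\theta\le\delta$, and $\rho\cos(\theta-\delta)\ge\rho_\sigma\cos(\theta_\sigma-\delta)$. This last inequality defines $K(\delta)$ within $T$, which proves the claim.

Label the halves so that $\delta_1\ge\delta\ge\delta_2$. By the claim and Lemma \ref{lem31},
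\[
\eta_\sigma(S_1)+|Y\setminus S_1|\le|K(\delta_1)|=\tfrac{\sigma^2}2g(\delta_1),\qquad
\eta_\sigma(S_2)+|Y\setminus S_2|\le\tfrac{\sigma^2}2g(\delta_2)+|Y|.
\]
Next we show $g(\delta_1)+g(\delta_2)\le2g(\delta)$. If $\delta_2<0$, replacing $(\delta_1,\delta_2)$ by $(2\delta,0)$ does not decrease the left side. So we may assume that both $\delta_i$ lie in $[0,\pi/3]$. The numbers $y_i=\delta_i-\pi/6$ have a non-positive sum, whence
\[
\tan y_1+\tan y_2=\frac{2\sin(y_1+y_2)}{\cos(y_1+y_2)+\cos(y_1-y_2)}\le2\tan\frac{y_1+y_2}2,
\]
as required.

Altogether $I_\sigma\ge\frac{\sigma^2}2f(\delta)$, where $f(\delta)=5\delta-2g(\delta)-3\tan\delta$. On $[0,\pi/6]$ the derivative $f'(\delta)=5-\frac32\sec^2(\delta-\frac\pi6)-3\sec^2\delta$ is concave, and it vanishes at $0$. It cannot pass from negative to positive values, so $f$ takes its minimum at an endpoint. We have $f(0)=0$ and $f(\pi/6)=(5\pi-9\sqrt3)/6>0$.

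\emph{Case 3}: $\delta>0$ and $B\notin T$. Then $B$ lies in $\{x_1>\sqrt3\}$. The base runs from $C_i$ to $B$ in the direction $(\sin\delta_i,-\cos\delta_i)$. So both $\delta_i$ are positive, and hence both are less than $\pi/3$. Let $OB$ and $C_iB$ meet $CM$ at $Q$ and $Q_i$, and put $b=|CQ|=1-\sqrt3\tan\delta\in(0,1)$.

Now $S_i$ is the triangle $CC_iQ_i$ and $A_i$ is the triangle $Q_iQB$. Both lie in $\overline{D_b}$. Indeed, $\delta_i<\pi/3$ gives $|CC_i|\le|CQ_i|\le b$, and $\angle OBC\ge\pi/2$ gives $|CB|\le b$. We claim that
\begin{equation}\label{claim}
\eta_\sigma(A_i)-\eta_\sigma(S_i)\ge-\tfrac{\sigma^2}2\delta_i\qquad(0<\sigma<1).
\end{equation}
The left side is constant for $\sigma>b$, so (\ref{claim}) gives the same bound with $\min\{\sigma,b\}$ in place of $\sigma$ on the right. On $[0,\delta]$ we have $4-\ell_i^2\ge1-3\tan^2\delta\ge b^2$, so $m_\sigma(\ell_i)\ge\frac12\min\{\sigma,b\}^2$. Thus (\ref{claim}) implies $I_\sigma\ge0$.

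To prove (\ref{claim}), we use the following fact, which is seen by integrating along rays from $C$. A triangle with a vertex of angle $\chi$ at $C$ has $\eta_\sigma\ge-\sigma^2\chi/2$, with equality if the opposite side avoids $D_\sigma$. This settles the case $C_i=C$, where $A_i$ is such a triangle with $\chi=\delta_i$. If $Q_i\notin D_\sigma$, then $A_i\subset\{x_2\le1-\sigma\}$, so $\eta_\sigma(A_i)=0$ and Lemma \ref{lem31} applies.

In the remaining case $C_i\in D_\sigma\setminus\{C\}$. Let $P$ be the last point of the segment from $C_i$ to $B$ that lies in $\overline{D_\sigma}$. By additivity and the fact above,
\begin{align*}
\eta_\sigma(A_i)-\eta_\sigma(S_i)&=\eta_\sigma(CQB)-\eta_\sigma(CPB)-\eta_\sigma(CC_iP)\\
&\ge-\tfrac{\sigma^2}2\big(\varphi(P)-\tfrac\pi3\big)-\operatorname{area}(CC_iP).
\end{align*}
The angle of $CC_iP$ at $P$ is $\omega_i-\varphi(P)$. If $|PC_i|\le|PC|$, then both sides at $P$ have length at most $\sigma$. The area is then at most $\frac{\sigma^2}2(\omega_i-\varphi(P))$, and (\ref{claim}) follows.

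It remains to check $|PC_i|\le|PC|$. This condition defines a half-plane containing $C_i$, so it suffices to check it at $B$. Choose $j$ with $R_j=\max\{R_1,R_2\}$. The bisector theorem gives $|BC_i|\le|BC_j|$. Since $\omega_j\le\pi/2$ and $C_j\in OC$, we also have $|BC_j|\le|BC|$.
\end{proof}

We now return to the energy. Define
\[
J(h,\omega)=\int_0^{\omega-\pi/3}k(h\sec\theta)\,d\theta.
\]

\begin{thm}\label{thm33}
For any triangle $\tau$ as above, one has
\[
\int_\tau\big(F(\rho,v_\tau)-\|\nabla_xv_\tau\|^2-c_2\big)\,dx\ \ge\ 2c_0+2\beta c_1-J(h,\omega_1)-J(h,\omega_2).
\]
\end{thm}

\begin{proof}
Denote the integrand, transported to $\tau_i\subset\mathcal B$, by $\widetilde\psi$. It equals $\psi$ in $T$, and equals $\psi(\rho,0)$ where $\theta<0$. On $A_i$ we have $\varphi\ge\pi/3$, so $\rho\ge\rho_s$ and $\widetilde\psi\ge\psi_1(s)$.

Let $W_i$ be the set of points with $\theta$ between $0$ and $\delta$ and with $\rho<\ell_i(\theta)$. Up to null sets, $\tau_i$ is obtained from $T\setminus S_i$ by adding $A_i$, and by removing $W_i$ if $\delta\ge0$ or adding $W_i$ if $\delta<0$. Apply Lemma \ref{lem23} to $S_i$, (\ref{layer}) to $A_i$, and Lemma \ref{lem24} to $W_i$, using its equality case when $\delta<0$. For either sign of $\delta$ we get
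\[
\int_{\tau_i}\widetilde\psi\ge c_0+\frac\pi6c_1-\int_0^\delta\big(c_1-m(\ell_i)\big)\,d\theta+\int_0^1\big(\eta_\sigma(A_i)-\eta_\sigma(S_i)\big)\nu\,d\sigma.
\]
The sum of the two right sides is
\[
2c_0+2\beta c_1+\int_0^1I_\sigma\,\nu\,d\sigma-\sum_{i=1}^2\int_{-\delta_i}^{\delta-\delta_i}k(h\sec\theta)\,d\theta.
\]
The last integrand is even and $\delta-\delta_1=-(\delta-\delta_2)$. So the last sum equals $J(h,\omega_1)+J(h,\omega_2)$. Lemmas \ref{lem22} and \ref{lem32} finish the proof.
\end{proof}

A single term $J$ may be positive. These terms are controlled by summing around a Voronoi vertex.

\begin{lem}\label{lem34}
For any $R>0$ and positive $\omega_1,\omega_2,\omega_3$ with sum $\pi$, one has $\sum_jJ(R\sin\omega_j,\omega_j)\le0$. Also $J(2\sin\omega,\omega)\le0$ for $0<\omega\le\pi/2$.
\end{lem}

\begin{proof}
Let $\theta$ lie between $0$ and $\omega-\pi/3$. If $\pi/3\le\omega\le2\pi/3$, then $\sin\omega\sec\theta\ge\sqrt3/2$. If $\omega\le\pi/3$, then $\sin\omega\sec\theta\le\sin\omega\sec(\frac\pi3-\omega)\le\sqrt3/2$. As $k$ is non-increasing,
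\[
J(R\sin\omega,\omega)\le k(\sqrt3R/2)\,(\omega-\pi/3)\qquad(0<\omega\le2\pi/3).
\]
Since $k(\sqrt3)=0$, this proves the second assertion. It also proves the first when no angle exceeds $2\pi/3$.

Suppose $\omega_1>2\pi/3$, and write $h_j=R\sin\omega_j$. Then $h_1\ge h_2,h_3$, and $\omega_1-\frac\pi3$ is the sum of the positive numbers $\frac\pi3-\omega_2$ and $\frac\pi3-\omega_3$. The function $k(h\sec\theta)$ is non-increasing in $h$ and in $\theta\ge0$. Therefore
\[
J(h_1,\omega_1)\le\sum_{j=2}^3\int_0^{\pi/3-\omega_j}k(h_j\sec\theta)\,d\theta=-J(h_2,\omega_2)-J(h_3,\omega_3).\qedhere
\]
\end{proof}

\section{Eigenvalue and heat content optimization}

Let $G$ be the interior of $T\cap\{\rho>\sqrt3\}$, and put
\[
\Var(u)=\min_{f\in L^2(Z)}\frac1{|G|}\int_G\|u(x)-f\|^2dx,\qquad
\unc(X)=\frac1N\big|\{x\in\T_X:d_X(x)>2\}\big|.
\]

\begin{thm}\label{thm41}
Let $Z$, $a$, $V$ and $U$ be as in Section 2. For any configuration $X$, one has
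\[
\mathcal E(X)\ge\mathcal E(\Lambda)+\unc(X)\Var(U).
\]
Moreover, $\unc(X)>0$ unless $X$ is congruent to $\Lambda$.
\end{thm}

\begin{proof}
Choose a $\Gamma$-periodic Delaunay triangulation of $X$. By Euler's formula it has $2N$ faces and $3N$ edges per period. Consider an edge, of length $2h$, and one of its endpoints, which we take as the origin $O$. Let $C_1,C_2$ be the circumcentres of the two adjacent faces, and $\omega_1,\omega_2$ the angles of these faces opposite to the edge. The Delaunay property gives $\omega_1+\omega_2\le\pi$. The triangle $\tau=OC_1C_2$ has height $h$ and base angles $\omega_1,\omega_2$, and $|OC_i|$ is the circumradius of the $i$-th face.

There are $6N$ such triangles, including degenerate ones. Those with apex $O$ tile the Voronoi cell of $O$, on which $d_X=\rho$. Their apex angles sum to $2\pi N$, and the two triangles attached to one edge are mirror images in their common base.

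\emph{Step 1}: The test function. Call $\tau$ \emph{active} if its base meets the open disc $\{\rho<2\}$. In that case, let $\tau'\subset\tau$ be the triangle with apex $O$ over the part of the base in $\{\rho\le2\}$, and put $v=v_{\tau'}$ on $\tau'$. On $\tau\setminus\tau'$, and on every inactive $\tau$, put
\[
v=U(\min\{\rho,2\},\tfrac\pi6).
\]
This formula holds on all the sides of $\tau$ and $\tau'$ that issue from $O$. The construction commutes with reflections, so the values also agree across the bases. Hence $v$ is Lipschitz on $\T_X\times Z$.

\emph{Step 2}: The energy of one triangle. Every ray from $O$ in $\tau\setminus\tau'$, or in an inactive $\tau$, has length at least $2$. Along it, $\int_0^2(e_X[v]-c_2)\rho\,d\rho=c_1$, and $e_X[v]-c_2\ge\psi(C)$ for $\rho>2$. Let $\angle\tau$ denote the apex angle of $\tau$. By Theorem \ref{thm33},
\[
\int_\tau e_X[v]\ge2c_0+c_1\angle\tau+c_2|\tau|+\psi(C)\,|\tau\cap\{\rho>2\}|-J(h,\omega_1')-J(h,\omega_2')
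\]
for active $\tau$, where $\omega_i'$ are the base angles of $\tau'$. Since $c_0\le0$, the same holds for inactive $\tau$ with the terms $J$ omitted.

\emph{Step 3}: Summation. Suppose $\tau$ is active and $|OC_i|\ge2$. Then the corresponding vertex of $\tau'$ lies on $\{\rho=2\}$, and the base enters the disc there. So $\omega_i'<\pi/2$, and $J(h,\omega_i')\le0$ by Lemma \ref{lem34}.

The other terms $J$ have $\omega_i'=\omega_i$ and belong to Delaunay faces of circumradius less than $2$. All six triangles $\tau$ attached to the edges of such a face are active, so each of its three angles occurs exactly twice. By Lemma \ref{lem34} these six terms have a non-positive sum. Summing over $\tau$ and using (\ref{hex}), we get
\[
\mathcal E(X)\ge\mathcal E(\Lambda)+\psi(C)\unc(X).
\]
By Lemma \ref{lem21}, $U(M)\le U\le U(C)$ on $G$. So $\Var(U)\le\psi(C)$ by Lemma \ref{lem22}.

The last assertion is the equality case of Kershner's covering theorem \cite{Kershner}. If $\unc(X)=0$, every Delaunay face has circumradius at most $2$. Its area is then at most $3\sqrt3$, with equality only if it is equilateral of side $2\sqrt3$. The mean area of the faces is $3\sqrt3$, so $X$ is congruent to $\Lambda$.
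\end{proof}

To pass to hard obstacles we use the monotone convergence theorems for forms \cite{Simon}. If closed semibounded forms increase, their resolvents converge strongly to that of the limit form, extended by zero on the orthogonal complement of its domain. If they decrease to a closable semibounded form, their resolvents converge strongly to that of its closure. In the increasing limits below, the lowest eigenvalues converge as well, by Rellich's theorem.

\begin{proof}[Proof of Theorem \ref{thm11}]
Let $Z$ be a point if $n=2$. Otherwise let it be a flat torus whose open fundamental cube contains $\overline\Theta$ and $\{|z|\le2\}$. Choose a smooth non-decreasing $\chi\ge0$ on $\R$ that vanishes exactly on $(-\infty,0]$, and a smooth $\chi_0\ge0$ on $Z$ that vanishes exactly on $\overline\Theta$. For $\mu<\min\{\lambda_1(X),\lambda_1(\Lambda)\}$ take
\[
a=1,\qquad V_j(\rho,z)=j\chi(r^2-\rho^2-|z|^2)+j\chi_0(z)-\mu.
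\]
An $H^1$ function that vanishes almost everywhere on a ball, or outside $\T_X\times\overline\Theta$, vanishes quasi-everywhere on the closure of that set. So as $j\to\infty$ the forms increase to the form of $\mathcal A_X-\mu$ on $H_0^1(\Omega_X)$, and likewise for $\Lambda$. Theorem \ref{thm41} applies for large $j$, and in the limit
\begin{equation}\label{limit}
\widehat H_X(\mu)\ge\widehat H_\Lambda(\mu)+\unc(X)\Var(u_\mu),\qquad u_\mu=(\mathcal A_\Lambda-\mu)^{-1}1.
\end{equation}
As $\mu\uparrow\lambda_1(\Lambda)$, the function $(\lambda_1(\Lambda)-\mu)u_\mu$ converges in $L^2$ to the projection $\phi$ of $1$ onto the lowest eigenspace. That space contains a non-zero non-negative function, so $\phi\ne0$.

We claim that $\Var(u)>0$ for $u=u_\mu$ and for $u=\phi$. Both functions are real analytic in $\Omega_\Lambda$ and have the symmetries of $\Lambda$. The open set $\Omega'=\Omega_\Lambda\cap(\operatorname{int}T\times\Theta)$ is connected: moving $x$ towards $C$ increases $|x|$, and $r<2$. If $\Var(u)=0$, then $\nabla_xu=0$ in $\Omega'$ by analyticity. By symmetry, the extension of $u$ by zero is then independent of $x$. It vanishes on the balls, hence for all $|z|<r$, hence everywhere by analyticity and symmetry. This contradiction proves the claim.

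Let $X$ not be congruent to $\Lambda$, so that $\unc(X)>0$. Suppose $\lambda_1(X)\ge\lambda_1(\Lambda)$. Then $N\widehat H_X(\mu)\le|\Omega_X|/(\lambda_1(\Lambda)-\mu)$. Multiplying (\ref{limit}) by $(\lambda_1(\Lambda)-\mu)^2$ and letting $\mu\uparrow\lambda_1(\Lambda)$ gives $0\ge\unc(X)\Var(\phi)$, which is false. Thus $\lambda_1(X)<\lambda_1(\Lambda)$, and (\ref{limit}) gives the strict inequality for $\widehat H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm12}]
We make the operator local by adding a variable, in the spirit of \cite{CS}. For $\xi\ge0$,
\[
\xi^\alpha=\int_0^\infty\frac{z\xi}{z+\xi}\,d\mathfrak m(z),\qquad d\mathfrak m=\frac{\sin\pi\alpha}{\pi}z^{\alpha-2}dz.
\]
Let $\mathfrak m_j$ put the mass $\mathfrak m([l2^{-j},(l+1)2^{-j}))$ at $l2^{-j}$, for $1\le l<4^j$. Then $f_j(\xi)=\int\frac{z\xi}{z+\xi}\,d\mathfrak m_j$ increases to $\xi^\alpha$.

Fix $\varepsilon>0$ and $\mu<\min\{\lambda_1(X),\lambda_1(\Lambda)\}$. Let $Z$ be the star graph whose centre $*$ has mass $\varepsilon$ and whose leaves are the atoms of $\mathfrak m_j$, with their masses. Take
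\[
\q(f)=\int z\,(f(z)-f(*))^2d\mathfrak m_j,\qquad a(*)=\frac1\varepsilon,\qquad V(\rho,*)=\frac{j\chi(r^2-\rho^2)-\mu}\varepsilon,
\]
with $a=V=0$ on the leaves. Given $u=u(\cdot,*)$, Fourier series show that the best choice on the leaves in (\ref{energy}) is $u(\cdot,z)=z(z-\Delta)^{-1}u$, and that
\[
N\mathcal E(X)=\sup_u\int_{\T_X}\Big(2u-\varepsilon|\nabla u|^2-u\,f_j(-\Delta)u-\big(j\chi(r^2-d_X^2)-\mu\big)u^2\Big).
\]
As $j\to\infty$, the quadratic forms subtracted here increase to $\int\big(\varepsilon|\nabla u|^2+u(-\Delta)^\alpha u-\mu u^2\big)$ on $H_0^1(\Omega_X)$. This form is positive definite, also for $X=\Lambda$. Hence $\mathcal L$ is positive definite for large $j$.

Apply Theorem \ref{thm41}, keeping in $\Var(U)$ only the leaves in $[1,2)$. Let $j\to\infty$ and then $\varepsilon\downarrow0$. We obtain (\ref{limit}) for the fractional operator, with $\Var$ replaced by
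\[
\Var_\alpha(u)=\int_1^2\Var\big(z(z-\Delta)^{-1}u\big)\,d\mathfrak m(z),
\]
where $\Var$ on the right is the ordinary variance over $G$. This is a continuous quadratic form on $L^2(\T_\Lambda)$.

Suppose $\Var_\alpha(u)=0$. For each $f\in C_c^\infty(G)$ with mean zero, the meromorphic function $z\mapsto\int f\,(z-\Delta)^{-1}u$ vanishes on $[1,2]$, so all its residues vanish. Thus the projection of $u$ onto each eigenspace of $\Delta$ is constant on $G$. These projections are trigonometric polynomials, so $u$ is constant.

Therefore $\Var_\alpha$ is positive on every non-zero function that vanishes on the discs. This includes $u_\mu$. It also includes $\phi$, since the fractional form does not increase under $u\mapsto|u|$ and so has a non-negative ground state. The last paragraph of the previous proof now applies unchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor13}]
Add $O(|Q_j|^{1/2})$ points of $Q_j$ to $X\cap Q_j$, so that the discs of radius $r$ cover every point of $\overline{Q_j}$ within distance $r$ of $\partial Q_j$. Add further points if necessary, so that their total number $N_j$ satisfies $\kappa_j^2:=6\sqrt3N_j/|Q_j|\to1$. Let $X_j$ be the periodic extension of this set. Its perforated torus is isometric to a subset of $\{d_X>r\}$, and $\kappa_jX_j$ is a configuration.

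By domain monotonicity, scaling and Theorem \ref{thm11}, the bottom of the spectrum is at most $\kappa_j^2$ times the lowest eigenvalue for $\Lambda$ with radius $\kappa_jr$. Every function in $C_c^\infty(\Omega_\Lambda)$ is admissible for that radius when $j$ is large. So the upper limit of these bounds is at most $\lambda_1(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor14}]
The function $u-z$ is the bounded harmonic extension of $f=u(\cdot,0)$. The boundary conditions say that $f=0$ on the discs and $(-\Delta)^{1/2}f=1$ outside them. Also $\ell(X)$ is the mean of $f$. Hence $\ell(X)=\widehat H_X(0)/(6\sqrt3)$ with $\alpha=1/2$, and Theorem \ref{thm12} applies.
\end{proof}

\end{document}
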